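# Explicit elements of norm one for all finite groups

Claude

*Autonomous unpublished manuscript*

Suppose that a finite group $G$ acts by automorphisms on a ring $R$ with unit, and write
$$N_U(x)=\sum_{g\in U}g(x)$$
for a subgroup $U$. Aljadeff and Ginosar [2, Theorem 1] proved that $R$ contains an element of norm one for $G$ as soon as it contains an element $x_E$ with $N_E(x_E)=1$ for each elementary abelian subgroup $E$. By a remark of Shelah [2, Proposition 6], this element can be taken to be a noncommutative integral polynomial in the $g(x_E)$ that does not depend on $R$. Such a polynomial is called a *formula* for $G$. The problem is to write one down.

For commutative rings this was done by Aljadeff [1] and Meir [14]. For arbitrary rings, Aljadeff and Kassel found formulas when

(a) $G$ is a cyclic $p$-group [3] or, more generally, abelian [4];

(b) $G$ is a quaternion or dihedral $2$-group, or a certain group of order $27$ [5].

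In [5] they also reduced the problem to extraspecial and almost extraspecial groups, and to a system of equations that has to be solved group by group. To our knowledge the general case has remained open.

In this article we give a closed formula for **every finite group acting on any ring**. Its degree is less than $7.25\sqrt{|G|}$, and we prove that this order of magnitude cannot be improved. For $\mathbf Z/p^a$ its degree is $2a-1$, which is the exact minimum; iterating the theorem of [3] gives the bound $3^{\lceil\log_2a\rceil}$. We also remove from that theorem the hypothesis that the subgroup has order at least $\sqrt{|G|}$.

Section 1 contains the formula and the statements of three theorems. They are proved in Sections 2, 3 and 4.

## 1. Statement of results

Let $\mathcal U$ be the universal ring of [5, §1]. It is generated by noncommuting symbols $g(x_E)$, where $g\in G$ and $E$ is elementary abelian (possibly trivial), subject to the relations $\sum_{h\in E}gh(x_E)=1$. A formula is an element $\Phi\in\mathcal U$ with $N_G(\Phi)=1$.

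The relations eliminate one generator for each coset $gE$, so $\mathcal U$ is a free ring. In particular it is torsion-free, and one divides an element of $p\,\mathcal U$ by $p$ by dividing its coefficients. Let $\mathcal U_d$ be the $G$-module of polynomials of degree $\le d$, and let $d(G)$ be the least degree of a formula.

Choose a Sylow subgroup $P$ for each prime, and integers $m_P$ with $\sum m_P|G:P|=1$. Formulas $\Phi_P$ for these subgroups give the formula $\sum m_P\Phi_P$ for $G$, as in [5, Proposition 2.1]. We therefore assume that $|G|=p^a>1$.

Let $V=\mathbf C^n$ be a faithful unitary representation of the least possible dimension $n=n(G)$, and put $D=2n-1$. By Lemma 1 below, some central element $t\in G$ acts on $V$ as the scalar $\zeta=e^{2\pi i/p}$. Put $C=\langle t\rangle$. The formula has three ingredients.

*Flags.* Take the convex hull of the $G$-orbits of a real basis of $V$. This polytope has $0$ in its interior. Let $Y$ be the barycentric subdivision of its boundary, a sphere of dimension $D$. The stabilizer $G_\phi$ of a simplex $\phi$ of $Y$ fixes $\phi$ pointwise. Hence $t\notin G_\phi$, and $G_\phi=1$ if $\dim\phi=D$. Let $Z_\phi$ be the group of central elements of $G_\phi$ of order dividing $p$.

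A *flag* is a sequence of simplices $F=(\phi_0\supset\cdots\supset\phi_D)$ with $\dim\phi_j=D-j$. Its sign $\varepsilon(F)$ is that of the determinant of the barycentres of $\phi_0,\dots,\phi_D$, for the complex orientation of $V$. The group $G$ permutes the flags freely and preserves their signs.

*Labels.* Let $X$ be the $G$-set of all orbits $A\psi$, where $\psi$ is a simplex with $G_\psi=1$ and $A$ is an elementary abelian subgroup not containing $t$. The stabilizer of $A\psi$ is $A$. Choose one element $v=A\psi$ in each $G$-orbit of $X$ and put
$$x_{gv}=g\bigl(N_A(x_{CA})\bigr)\qquad(g\in G).$$
Then $g(x_v)=x_{gv}$ and $N_C(x_v)=1$ for all $v\in X$.

For a flag $F$ and a subset $J\subset\{1,\dots,D\}$, let $l$ be the largest element of $J\cup\{0\}$ with $G_{\phi_l}=1$, and put
$$v(F,J)=\Bigl(\prod_{j\in J}Z_{\phi_j}\Bigr)\phi_l .$$
The groups $G_{\phi_j}$ increase with $j$, so the $Z_{\phi_j}$ commute with one another and lie in $G_{\phi_D}$. Thus $v(F,J)\in X$.

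*Coefficients.* Let $\langle i\rangle\in\{0,\dots,p-1\}$ represent $i\in\mathbf Z/p$. Put
$$\gamma(i,j,k)=\frac{\langle j-i\rangle+\langle k-j\rangle-\langle k-i\rangle}{p},\qquad
\kappa(i_0,\dots,i_D)=\langle i_1-i_0\rangle\prod_{k=1}^{n-1}\gamma(i_{2k-1},i_{2k},i_{2k+1}).$$

Now define
$$y_G=\sum_F\ \sum_{\rho\in S_D}\ \sum_{i_1,\dots,i_D\in\mathbf Z/p}\varepsilon(F)\operatorname{sgn}(\rho)\,\kappa(0,i_1,\dots,i_D)\;x_{v_0}\,t^{-i_1}(x_{v_1})\cdots t^{-i_D}(x_{v_D}).\tag1$$
Here $F$ runs over representatives of the $G$-orbits of flags, and $v_k=v\bigl(F,\{\rho(1),\dots,\rho(k)\}\bigr)$. The degree of $y_G$ is at most $2n(G)$.

**Theorem 1.** *Choose subgroups $G_1\subset\cdots\subset G_a=G$ with $|G_j|=p^j$. Put $y_1=x_{G_1}$ and $y_j=y_{G_j}$ for $j\ge2$. Then*
$$w_j=\frac{1-N_{G_j}(y_j)}p$$
*belongs to $\mathcal U$, and*
$$\Phi_G=\sum_{j=1}^a y_j\,w_{j+1}w_{j+2}\cdots w_a\tag2$$
*satisfies $N_G(\Phi_G)=1$. Its degree is at most $1+2\sum_{j=2}^an(G_j)$.*

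**Corollary.** *For every finite group $G$, applying (2) to the Sylow subgroups gives a formula of degree less than $3(1+\sqrt2)\sqrt{|G|}$.*

For example, let $G=\langle\sigma\rangle$ have order $4$, and write $x=x_{G_1}$. Then $Y$ is an octagon, and representatives taken in the first quadrant give $\Phi_G=y_2+xw_2$ with
$$y_2=x^2-x\sigma(x),\qquad w_2=x-x^2+\sigma(x)-\sigma(x)^2+x\sigma(x)-\sigma(x)x .$$

For cyclic groups one can start from any nontrivial subgroup. The case $k=2$ of the following recursion is the theorem of [3].

**Theorem 2.** *Let $G=\langle\sigma\rangle$ have order $p^a$, and let $1\le m\le a$. Put $r=p^m$, $q=p^{a-m}$, $\tau=\sigma^q$, $U=\langle\tau\rangle$ and $k=\lceil a/m\rceil$. Given $x\in R$ with $N_U(x)=1$, set $u_1=p^{km-a}x$ and, for $1\le j<k$,*
$$z_j=(1+\sigma+\cdots+\sigma^{q-1})(u_j)-r^{k-j-1},$$
$$u_{j+1}=\Bigl(u_j+(1-\sigma)\sum_{i=1}^{r-1}(1+\tau+\cdots+\tau^{i-1})\bigl(x\,\tau^{-i}(z_j)\bigr)\Bigr)x .\tag3$$
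*Then $N_G(u_k)=1$. The degree of $u_k$ is $2k-1$, and no integral polynomial of smaller degree in the $g(x)$ has norm one for all $R$ and $x$. In particular $d(\mathbf Z/p^a)=2a-1$.*

The last theorem shows that the Corollary has the right order of magnitude.

**Theorem 3.** (a) *If $|G|=p^a>1$, then $d(G)\le2n(G)+3a-3$.*

(b) *Let $G$ be the extraspecial group of order $2^{2k+1}$ that is the central product of a quaternion group and $k-1$ dihedral groups of order $8$. Then every $\Phi\in\mathcal U$ with $N_G(\Phi)\equiv1\pmod2$ has degree at least*
$$2^{k+1}=2n(G)=\sqrt{2|G|}.$$

For the groups in (b) we thus have $2^{k+1}\le d(G)\le2^{k+1}+6k$. In rings of characteristic $p$ the element $y_G$ already has norm one, and for these groups its degree is exactly the minimum. Over all finite groups, Theorem 3 and Lemma 1 give
$$\sqrt2\ \le\ \limsup_{|G|\to\infty}\frac{d(G)}{\sqrt{|G|}}\ \le\ \frac3{\sqrt2}.$$
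We have not determined this constant. Note also that Theorem 3(a), unlike Theorems 1 and 2, is only an existence statement.

## 2. Proof of Theorem 1

We begin with a known fact (compare [15]).

**Lemma 1.** *We have $V^G=0$ and $n(G)\le\frac3{\sqrt8}\sqrt{|G|}$, and some central element of $G$ acts on $V$ as $\zeta$.*

*Proof.* Let $\Omega\cong(\mathbf Z/p)^c$ be the group of central elements of order dividing $p$. A representation is faithful if and only if it is faithful on $\Omega$, and $\Omega$ acts on each irreducible summand by a character. By minimality, the characters attached to the summands of $V$ form a basis of the dual of $\Omega$. So they are nontrivial, and all take the value $\zeta$ at some element. There are $c$ summands, each of dimension at most $\sqrt{|G|/p^c}$, and $c\,2^{-c/2}\le3/\sqrt8$. ∎

The main point is the congruence
$$N_G(y_G)\equiv1\pmod p.\tag4$$
We obtain it by evaluating a cocycle on the lens space $Y/C$, in the spirit of Ky Fan's lemma [10]. The use of the groups $Z_\phi$ is adapted from Quillen's contraction of a poset of subgroups by means of a central subgroup [18].

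Until (4) is proved, all chains have coefficients in $\mathbf F_p$, and $R=\mathcal U/p\,\mathcal U$. For a nonempty set $S$, let $P_*(S)$ be the standard resolution of $\mathbf F_p$. It has basis $S^{k+1}$ in degree $k$, and $\partial$ is the alternating sum of the deletions.

Let $W$ be the chain complex of the cell decomposition dual to $Y$, viewed inside the chain complex of the barycentric subdivision of $Y$. If $\phi$ has codimension $k$, its oriented dual cell is a signed sum
$$\phi^*=\sum\pm(\phi_0,\dots,\phi_k)$$
over the partial flags $\phi_0\supset\cdots\supset\phi_k=\phi$ with $\dim\phi_j=D-j$. For $k\ge1$ the interior faces cancel, so that
$$\partial\phi^*=(-1)^k\sum\pm(\phi_0,\dots,\phi_{k-1}).\tag5$$
Each $W_k$ is a free $\mathbf F_p[C]$-module. The fundamental cycle of the sphere is $\sum_F\varepsilon(F)F\in W_D$, summed over all flags.

The labels $v(F,J)$ make sense for a partial flag $F=(\phi_0,\dots,\phi_k)$ and $J\subset\{1,\dots,k\}$. Put
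$$Q(F)=\sum_{\rho\in S_k}\operatorname{sgn}(\rho)\,(v_0,\dots,v_k),\qquad v_i=v\bigl(F,\{\rho(1),\dots,\rho(i)\}\bigr),$$
and extend $Q$ linearly. It commutes with the action of $G$.

**Lemma 2.** *The map $Q:W\to P_*(X)$ is a chain map.*

*Proof.* Let $\phi$ have codimension $k\ge1$, and let $X_\phi$ be the set of labels whose stabilizer lies in $G_\phi$. Define $f:X_\phi\to X_\phi$ by
$$f(v)=Z_\phi v\ \text{ if }G_\phi\ne1,\qquad f(v)=\{\phi\}\ \text{ if }G_\phi=1.$$
The associated prism operator is
$$h(v_0,\dots,v_{k-1})=\sum_{i=0}^{k-1}(-1)^{k-1-i}(v_0,\dots,v_i,fv_i,\dots,fv_{k-1}).$$
It satisfies $\partial h(c)=(-1)^{k-1}(fc-c)$ for every cycle $c\in P_{k-1}(X_\phi)$.

If $F$ ends with $\phi_k=\phi$ and $J\subset\{1,\dots,k-1\}$, then $v(F,J)\in X_\phi$ and $v(F,J\cup\{k\})=f(v(F,J))$. Sorting the permutations by the position of $k$ gives
$$Q(\phi_0,\dots,\phi_k)=hQ(\phi_0,\dots,\phi_{k-1}).$$
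By (5), $Q(\phi^*)=(-1)^kh(c)$ with $c=Q(\partial\phi^*)$. By induction on $k$, the chain $c$ is a cycle. Hence $\partial Q(\phi^*)=c-fc$, and it remains to show that $fc=0$.

Suppose that $G_\phi\ne1$. The nontrivial $p$-group $Z_\phi$ fixes $\phi$ pointwise and preserves the orientation of $Y$, so it fixes the chain $\phi^*$. It permutes partial flags freely, since $G_{\phi_0}=1$. Therefore $c=N_{Z_\phi}(c')$ for some $c'\in P_{k-1}(X_\phi)$. As $f(gv)=f(v)$ for $g\in Z_\phi$, we get $fc=|Z_\phi|\,fc'=0$.

Suppose that $G_\phi=1$. Then $f$ is constant, and we must show that the coefficients of $c$ add up to zero. The sum of the coefficients of $Q(\phi_0,\dots,\phi_{k-1})$ depends only on $k$. The signs in (5) cancel in pairs, because each $\phi_1$ lies in exactly two simplices $\phi_0$, and these two choices have opposite signs. ∎

Let $t$ act on $\mathbf Z/p$ by adding $1$, and on $P_*(\mathbf Z/p)\otimes R$ through the first factor only. Define $\mu:P_*(X)\to P_*(\mathbf Z/p)\otimes R$ by
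$$\mu(v_0,\dots,v_k)=\sum_{i_0,\dots,i_k}(i_0,\dots,i_k)\otimes t^{-i_0}(x_{v_0})\cdots t^{-i_k}(x_{v_k}).$$
This map is $C$-equivariant. It is a chain map because $\sum_it^{-i}(x_v)=1$; no commutativity is needed.

The integral cochain $(i,j)\mapsto\langle j-i\rangle$ has coboundary $p\gamma$, so $\gamma$ is a cocycle. The cochain $\kappa$ is the cup product of the former with $n-1$ copies of $\gamma$. It is therefore a $C$-invariant cocycle modulo $p$. We extend it $R$-linearly.

Let $z\in W_D$ be the sum of the terms $\varepsilon(F)F$ whose vertex $\phi_D$ lies in a fixed set of representatives modulo $C$. Then $N_C(z)$ is the fundamental cycle.

**Lemma 3.** *We have $\kappa(\mu Q(z))=1$.*

*Proof.* Choose a $C$-equivariant map from the set of simplices of $Y$ to $\mathbf Z/p$. It induces a $C$-equivariant chain map
$$\lambda:W\to P_*(\mathbf Z/p)\subset P_*(\mathbf Z/p)\otimes R.$$
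Both $\lambda$ and $\mu Q$ go from a free complex to a resolution, and both induce the unit map $\mathbf F_p\to R$ on $H_0$. They are thus $C$-equivariantly homotopic. It follows that $\kappa\mu Q-\kappa\lambda=\beta\partial$ for some $C$-invariant map $\beta:W_{D-1}\to R$. Since $N_C(\partial z)=0$ and $W_{D-1}$ is free, $\partial z$ lies in $(t-1)W_{D-1}$. Hence $\kappa(\mu Q(z))=\kappa(\lambda(z))$.

The right-hand side is the value on the fundamental class of $Y/C$ of the pull-back of $[\kappa]\in H^D(C,\mathbf F_p)$. We may compute it from any equivariant decomposition of the sphere into ordered simplices. Write the sphere as the join of the $n$ coordinate circles, each cut into $p$ arcs. The top simplices, positively oriented, are
$$(\zeta^{j_1}e_1,\zeta^{j_1+1}e_1,\dots,\zeta^{j_n}e_n,\zeta^{j_n+1}e_n),$$
and modulo $C$ we may take $j_1=0$. Send the vertex $\zeta^je_k$ to $j$. The required value is
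$$\sum_{j_2,\dots,j_n}\ \prod_{k=1}^{n-1}\gamma(j_k+1,\,j_{k+1},\,j_{k+1}+1).$$
The $k$-th factor is $1$ if $j_{k+1}=j_k$ and $0$ otherwise. The sum is therefore $1$. ∎

We now finish the proof of the theorem. Since $t$ is central, $N_G(y_G)$ is given by (1) with $F$ running over all flags. Replacing $F$ by $t^{-i}F$ multiplies each of the operators $1,t^{-i_1},\dots,t^{-i_D}$ by $t^{-i}$. As $\kappa$ is invariant under translation, the $C$-orbit of $F$ contributes $\varepsilon(F)\kappa(\mu Q(F))$. So $N_G(y_G)=\kappa(\mu Q(z))=1$ in $R$, which is (4).

Applied to $G_j$, this shows that $w_j\in\mathcal U$, with degree at most $2n(G_j)$. The element $w_j$ is $G_j$-invariant, because $pw_j$ is invariant and $\mathcal U$ is torsion-free. We have $\Phi_{G_1}=x_{G_1}$ and $\Phi_{G_j}=y_j+\Phi_{G_{j-1}}w_j$. By induction $N_{G_j}(\Phi_{G_{j-1}})=|G_j:G_{j-1}|=p$, so
$$N_{G_j}(\Phi_{G_j})=N_{G_j}(y_j)+pw_j=1.$$
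The bound on the degree follows from (2). ∎

By Lemma 1, that degree is at most
$$\frac3{\sqrt2}\sum_{j=1}^ap^{j/2}<\frac3{\sqrt2}\cdot\frac{\sqrt{|G|}}{1-2^{-1/2}}=3(1+\sqrt2)\sqrt{|G|}.$$
This proves the Corollary.

## 3. Proof of Theorem 2

The recursion repeats the step of [3] with the subgroup $U$ kept fixed. We show that $N_G(u_j)=r^{k-j}$. This holds for $j=1$ because $N_G(x)=q$.

Assume it for some $j<k$, and put $\nu=1+\sigma+\cdots+\sigma^{q-1}$. Then $N_G=\nu N_U$ and $N_U(z_j)=0$. Let $s$ be the sum over $i$ in (3). As in [3, Lemma 1],
$$(\tau-1)(s)=\sum_{g\in U}(g-1)\bigl(x\,g^{-1}(z_j)\bigr)=N_U(x)z_j-xN_U(z_j)=z_j.$$
The element $b=u_j+(1-\sigma)(s)$ therefore satisfies $\nu(b)=\nu(u_j)-z_j=r^{k-j-1}$. It is $U$-invariant, since $\tau-1=(\sigma-1)\nu$. Hence
$$N_G(u_{j+1})=\nu\bigl(N_U(bx)\bigr)=\nu(b)=r^{k-j-1}.$$
Each step raises the degree by at most two, so $u_k$ has degree at most $2k-1$.

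For the lower bound we use the next lemma. It holds for the ring $\mathcal U$ built from any set of subgroups $E$. Tensor products are over $\mathbf Z$, and $\widehat H$ denotes Tate cohomology.

**Lemma 4.** (i) *For $i\ge1$ we have $\mathcal U_i/\mathcal U_{i-1}\cong L^{\otimes i}$, where $L=\bigoplus_E\operatorname{Ind}_E^G(\mathbf Z[E]/\mathbf ZN_E)$. This is a direct sum of modules induced from the subgroups $E$.*

(ii) *Suppose that $\Phi\in\mathcal U_d$ has norm one. Then for every $G$-module $M$ the connecting map*
$$\widehat H^{s-1}(G,M\otimes\mathcal U_d/\mathcal U_0)\to\widehat H^s(G,M)$$
*is onto. If $pM=0$, it suffices that $N_G(\Phi)\equiv1\pmod p$.*

*Proof.* The graded ring of the free ring $\mathcal U$ is the tensor algebra on $\mathcal U_1/\mathcal U_0=L$. A tensor product with an induced module is induced. This gives (i).

The inclusion $M\to M\otimes\mathcal U_d$ equals $\sum_{g\in G}gfg^{-1}$, where $f(v)=v\otimes\Phi$. It thus induces zero in Tate cohomology, which gives (ii). ∎

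We apply the lemma to the single subgroup $U$ and count exponents, as in Browder's argument [8]. Put $J=\mathbf Z[U]/\mathbf ZN_U$. Since $G$ is abelian, $L^{\otimes i}$ is a direct sum of copies of $\operatorname{Ind}_U^GJ^{\otimes i}$. By Shapiro's lemma and dimension shifting, $\widehat H^{-1}(G,L^{\otimes i})$ is a direct sum of copies of $\widehat H^{i-1}(U,\mathbf Z)$. This group is $\mathbf Z/r$ for odd $i$ and zero for even $i$.

It follows that $r^{\lceil d/2\rceil}$ kills $\widehat H^{-1}(G,\mathcal U_d/\mathcal U_0)$. If $\mathcal U_d$ contains an element of norm one, this group maps onto $\widehat H^0(G,\mathbf Z)=\mathbf Z/p^a$. Then $\lceil d/2\rceil\ge k$, that is, $d\ge2k-1$. ∎

## 4. Proof of Theorem 3

The number $d(G)$ is an analogue of the nilpotence exponent of Mathew, Naumann and Noel [13], and Lemma 5 adapts their skeleton argument. Van Woerden [19] bounded that exponent linearly in $\dim V$ when the stabilizers on $\mathbf P(V)$ already lie in the chosen family of subgroups. We make no such hypothesis.

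Instead we modify $\mathbf P(V)$ by a model of De Concini–Procesi type [9]. That blowing up makes stabilizers abelian is known [6], [7], [11], and Lemma 6 is an explicit version of the divisorial form discussed in [12]. Below, $H_G^*$ denotes Borel cohomology.

**Lemma 5.** *Let $\Sigma$ be a finite $G$-CW complex with elementary abelian stabilizers, and let $m>\dim\Sigma$. If $H^m(G,M)\to H_G^m(\Sigma,M)$ is injective for all torsion-free $G$-modules $M$, then $d(G)\le\dim\Sigma+1$.*

*Proof.* The inclusion $\mathcal U_i\to\mathcal U_{i+1}$ equals $\sum_{g\in E}gfg^{-1}$, where $f$ is left multiplication by $x_E$. After tensoring with any module $M$, it therefore induces zero on the cohomology of each elementary abelian $E$ in positive degrees. So it induces zero on the groups $H^m_G(\Sigma^s,\Sigma^{s-1};-)$ of pairs of consecutive skeleta. By induction on the skeleta, the map
$$H_G^m(\Sigma,M)\to H_G^m(\Sigma,M\otimes\mathcal U_d)$$
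is zero for $d=\dim\Sigma+1$. By the hypothesis, $H^m(G,M)\to H^m(G,M\otimes\mathcal U_d)$ is then zero for torsion-free $M$.

Take for $M$ the $m$-th tensor power of the augmentation ideal of $\mathbf Z[G]$. Dimension shifting identifies the last map with $\widehat H^0(G,\mathbf Z)\to\widehat H^0(G,\mathcal U_d)$. Thus $1\in N_G(\mathcal U_d)$. ∎

For each subgroup $H\ne1$, let $\pi_H$ be the orthogonal projection of $V$ onto $V_H=(V^H)^\perp$. Let $B$ be the closure of the image of $V\setminus\bigcup_HV^H$ under the map
$$v\mapsto(\mathbf C\,\pi_H(v))_H\in\prod_{H\ne1}\mathbf P(V_H).$$
It is an irreducible projective $G$-variety. Since $V_G=V$, it projects birationally onto $\mathbf P(V)$. Its points are families of lines $(\ell_H)$, and they satisfy the closed condition
$$\pi_H(\ell_K)\subset\ell_H\qquad\text{for }H\subset K.\tag6$$
For $1\le j\le a$, let $\Lambda_j$ be the $G$-equivariant line bundle on $B$ with fibre $\bigotimes_{|H|=p^j}\ell_H$.

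**Lemma 6.** *If $g\ne1$ fixes a point of $B$, it acts nontrivially on the fibre of some $\Lambda_j$ at that point.*

*Proof.* Let $(\ell_H)$ be the point. Put $H_0=G$. As long as $H_i\ne1$, let $H_{i+1}$ be the subgroup of $H_i$ fixing $\ell_{H_i}$ pointwise. It is a proper subgroup because $\ell_{H_i}\subset V_{H_i}$.

Let $i$ be the largest index with $g\in H_i$. Then $g$ normalizes $H_0,\dots,H_i$. It fixes a nonzero vector $v_k\in\ell_{H_k}$ for each $k<i$, and it acts on $\ell_{H_i}$ by a scalar $\omega\ne1$.

Write $|H_i|=p^j$. For any other subgroup $H$ of this order, let $k$ be the largest index with $H\subset H_k$. Then $k<i$, and $H$ does not fix $v_k$. By (6), the vector $v_H=\pi_H(v_k)$ spans $\ell_H$. The subgroups $H$ and $gHg^{-1}$ give the same index $k$, so $gv_H=v_{gHg^{-1}}$. Hence $g$ acts on the fibre of $\Lambda_j$ by $\omega$. ∎

The stabilizers on $B$ are thus abelian. To make them elementary abelian we pass to a bundle over $B$.

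The torus $T=(S^1)^a$ acts freely on $ET=(S^\infty)^a$. Let $\Xi\subset ET$ be the union of the products
$$S^{2\alpha_1+1}\times\cdots\times S^{2\alpha_a+1}\qquad(\alpha_j\ge0,\ \ \alpha_1+\cdots+\alpha_a=a-1).$$
Its dimension is $3a-2$. A superscript $(p)$ will mean that $T$ acts through its $p$-th power map.

**Lemma 7.** *Let $\Pi\to B'$ be a principal $T$-bundle over a CW complex, and let $M$ be a torsion-free local system on $B'$. A class in $H^m(B',M)$ that vanishes on $\Pi\times_T\Xi^{(p)}$ is divisible by $p^a$.*

*Proof.* Give $S^\infty$ the closed cells
$$e_{2i+1}=S^{2i+1},\qquad e_{2i}=\{(z_0,\dots,z_i)\in S^{2i+1}:z_i\in\mathbf R_{\ge0}\},$$
and give $T$ and $ET$ the product cells. Both actions of $T$ on $ET$ are cellular.

Raising all coordinates to the $p$-th power and renormalizing defines a $T$-map $\theta:ET\to ET^{(p)}$. It maps each cell $e_{m_1}\times\cdots\times e_{m_a}$ to itself with degree $p^{\sum\lceil m_j/2\rceil}$. The cells outside $\Xi$ are those with $\sum\lfloor m_j/2\rfloor\ge a$, so on them this degree is divisible by $p^a$.

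The space $\Pi$ is built by attaching free cells $e\times T$. By cellular approximation, applied skeleton by skeleton, we may assume that each $\partial e\times\{1\}$ is attached to the ordinary skeleton of dimension $\dim e-1$. This does not change the $T$-homotopy type. Then $\Pi\times_TET$ and $\Pi\times_TET^{(p)}$ are CW complexes with cells $e\times e'$, where $e'$ is a cell of $ET$. On cellular chains, $1\times\theta$ multiplies $e\times e'$ by the degree of $\theta$ on $e'$. The projections of both complexes to $B'$ are homotopy equivalences, compatible with $1\times\theta$.

Represent the given class by a cellular cocycle on $\Pi\times_TET^{(p)}$ that vanishes on $\Pi\times_T\Xi^{(p)}$. Its pull-back under $1\times\theta$ represents the same class and is $p^a$ times a cochain. That cochain is a cocycle because $M$ is torsion-free. ∎

*Proof of Theorem 3(a).* Let $\Pi\to B$ be the principal $T$-bundle of unit vectors in $\Lambda_1,\dots,\Lambda_a$, and put $\Sigma=\Pi\times_T\Xi^{(p)}$. The spaces $B$ and $\Sigma$ are compact semialgebraic $G$-sets, and such sets have finite $G$-CW structures [16]. We have
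$$\dim\Sigma=(2n-2)+(3a-2).$$
The stabilizer of a point of $\Sigma$ acts on each fibre of $\Lambda_j$ by $p$-th roots of unity. By Lemma 6 it is elementary abelian.

Let $m>\dim\Sigma$, and let $M$ be torsion-free. Let $h\in H_G^2(B,\mathbf Z)$ be the pull-back of the equivariant hyperplane class of $\mathbf P(V)$. Since $B\to\mathbf P(V)$ is birational, $h^{n-1}$ has value $1$ on the fundamental class of $B$. Multiplication by $h^{n-1}$, followed by integration over $B$, is therefore a left inverse of $H^m(G,M)\to H_G^m(B,M)$.

Next, $H^m(B,M)=0$, so the transfer shows that $p^a$ kills $H_G^m(B,M)$. Lemma 7, applied over the Borel construction of $B$, then shows that $H_G^m(B,M)\to H_G^m(\Sigma,M)$ is injective. Lemma 5 gives $d(G)\le2n+3a-3$. ∎

*Proof of Theorem 3(b).* Let $Z$ be the centre of $G$, and let $K$ be an algebraic closure of $\mathbf F_2$. We have $n(G)=2^k$. Every maximal elementary abelian subgroup has the form $E=Z\times E'$ with $E'$ of rank $k-1$.

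Quillen [17] proved that
$$H^*(G,K)=A\otimes K[\xi],\qquad\deg\xi=2^{k+1}.$$
Here $A$ is the image of inflation from $G/Z$. It is the quotient of the polynomial ring $H^*(G/Z,K)$, which has $2k$ generators of degree one, by a regular sequence of degrees $2^i+1$ for $0\le i\le k$.

Thus $A$ is Cohen–Macaulay of dimension $k-1$. As $K$ is infinite, $A$ contains a regular sequence of linear forms $\theta_1,\dots,\theta_{k-1}$. The top degree of $A/(\theta_1,\dots,\theta_{k-1})$ is
$$\sum_{i=0}^k2^i=2^{k+1}-1.\tag7$$

Let $M_i$ be the extension of $K$ by $K$ with class $\theta_i\in H^1(G/Z,K)$, and put $M=M_1\otimes_K\cdots\otimes_KM_{k-1}$. In the successive long exact sequences, the connecting maps are the multiplications by the $\theta_i$. By regularity,
$$H^*(G,M)\cong A/(\theta_1,\dots,\theta_{k-1})\otimes K[\xi].\tag8$$

Let $E=Z\times E'$ be maximal. The restriction $A\to H^*(E',K)$ is onto, and $A/(\theta_1,\dots,\theta_{k-1})$ is finite-dimensional. So the $\theta_i$ restrict to a basis of $H^1(E',K)$, and the computation giving (8) shows that $H^*(E',M)=K$. Hence $M$ is free over $K[E']$, of rank one. Since $Z$ acts trivially on $M$, its restriction to $E$ is $\operatorname{Ind}_Z^EK$.

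It follows from Lemma 4(i) that $M\otimes\mathcal U_i/\mathcal U_{i-1}$ is induced from $Z$ for every $i\ge1$. Linear forms in $A$ restrict to zero on $Z$, so they annihilate the cohomology of this module. Any product of $d$ linear forms therefore annihilates $H^*(G,M\otimes\mathcal U_d/\mathcal U_0)$.

Suppose that $\Phi\in\mathcal U_d$ and $N_G(\Phi)\equiv1\pmod2$. By Lemma 4(ii), every product of $d$ linear forms annihilates the class $1\otimes\xi$ in (8). By (7), this forces $d\ge2^{k+1}$. ∎
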